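# The density function and the support of the z-measures: a short derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main results of G. Olshanski's paper *Point processes and the infinite symmetric group. Part I*. These are the formula for the density function of the z-measures on the Thoma simplex and the theorem that these measures are concentrated on the face $\gamma=0$.

Both follow from one identity: a generalized Stieltjes transform of the first controlling measure is, up to a power factor, a Gauss hypergeometric function. Its decay at infinity gives the support, and its jump across the cut gives the density. We also correct the expression of the density through the Lauricella function.

**Contents**

- Introduction
- §1. The spectral z-measures
- §2. A transform of the controlling measure
- §3. The density function
- §4. An application
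- §5. Appendix: The pseudoconvolution formula
- References

## Introduction

The subject of this paper is the family of probability measures $P_{zz'}$ on the Thoma simplex. Following Olshanski [O], we view them as point processes on $[-1,1]\setminus\{0\}$. We derive anew their density function ([O, Theorems 5.8, 5.10, 5.12]) and their support ([O, Theorem 6.1]), for all admissible parameters. Apart from the definition of the measures, the proofs need only the hook expansion of a power sum and textbook properties of Gauss' function.

The measures come from [KOV], where they describe how the generalized regular representations of $S(\infty)\times S(\infty)$ split into irreducible ones. Both results concern a single probability measure $\sigma$ on $[-1,1]$, the first controlling measure. Away from $0$ it is $|x|$ times the density measure, and its mass at $0$ is the mean of the Thoma parameter $\gamma$. The moments of $\sigma$ are explicit finite sums, so the problem is to recover $\sigma$ from them.

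In [O] the solution is written as a multiplicative convolution of singular distributions. It is turned into a function by formal changes of variables, justified by continuation in five parameters. Excluding an atom at $0$ then takes nine lemmas, with separate arguments for $t<1$, $t=1$ and $t>1$, where $t=zz'$.

Our argument has three steps.

1) We sum the moments into the closed formula
$$
\int_{-1}^1\frac{\sigma(dx)}{(1-\zeta x)^{t+1}}=(1+\zeta)^{z+z'}\,{}_2F_1(z+1,z'+1;2;\zeta^2).\tag{0.1}
$$

2) We invert the transform by one integral over a circle. This gives the density as a convergent series and shows that there are no atoms at $\pm1$, a fact stated without proof in [O, Remark 5.11].

3) We let $\zeta\to i\infty$. The left side of (0.1) tends to $\sigma(\{0\})$ and the right side tends to $0$. This is the whole proof of the support theorem.

Distributions enter only when we rewrite the answer in the notation of [O].

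In §1 we give the definitions and compute the moments. In §2 we prove (0.1). Step 2 occupies §3. Step 3 is carried out in §4, which does not depend on §3. The appendix (§5) rewrites the moments as the convolution formula of [O].

Several ingredients are due to others. The controlling measure and its moments are from [O]. For positive integers $z,z'$, the right side of (0.1) is the formula of Haagerup and Thorbjørnsen [HT] for complex Wishart matrices (see Remark 2.3), whose moments were written as sums over hooks in [HSS]. The summation in Lemma 2.1 is classical. Contour inversion of generalized Stieltjes transforms goes back to Sumner [Su]; Lemma 3.1 is an integrated version of the formula in Schwarz's paper [Sc].

The closest work on the z-measures themselves is [B] and [BOS]. Borodin [B] finds all the correlation functions and shows that they simplify after "lifting", that is, multiplication by an independent gamma variable. The left side of (0.1) is the Laplace transform of $\sigma$ after such a multiplication. In [BOS] the correlation kernel of the lifted process is found from the jumps of a generating series of hook Schur functions, which is close in spirit to §3. We have not seen (0.1) applied to the z-measures. For the support theorem, the recent paper [Ko] still refers to [O].

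## §1. The spectral z-measures

**The Thoma simplex** [KOO], [M]. The simplex $\Omega$ consists of the triples $\omega=(\alpha,\beta,\gamma)$ with
$$
\alpha_1\ge\alpha_2\ge\dots\ge0,\qquad \beta_1\ge\beta_2\ge\dots\ge0,\qquad\gamma\ge0,\qquad\sum_i(\alpha_i+\beta_i)+\gamma=1.
$$
Let $\Omega_0$ be the face $\gamma=0$. Attach to $\omega$ the probability measure
$$
\nu^{(\omega)}=\sum_i\alpha_i\,\delta(\alpha_i)+\sum_i\beta_i\,\delta(-\beta_i)+\gamma\,\delta(0)
$$
on $[-1,1]$. Symmetric functions become functions on $\Omega$ through the algebra homomorphism $f\mapsto\widetilde f$ defined on power sums by
$$
\widetilde p_{l+1}(\omega)=\int x^l\,\nu^{(\omega)}(dx),\qquad l=0,1,2,\dots
$$

**The z-measures** [KOV], [Ke]. The parameters $z,z'$ are *admissible* if either $z'=\bar z\notin\mathbb Z$, or $z,z'$ are real and lie in one interval $(m,m+1)$ with $m\in\mathbb Z$. Put
$$
t=zz',\qquad\kappa=1-z-z',\qquad\tau=t+\kappa=(1-z)(1-z').
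$$
For admissible parameters,
$$
t>0,\qquad\tau>0,\qquad z+z'\in\mathbb R,\qquad|\operatorname{Re}(z-z')|<1.\tag{1.1}
$$
By definition, $P_{zz'}$ is the probability measure on $\Omega$ such that, for every Young diagram $\lambda$,
$$
\int_\Omega\widetilde s_\lambda\,dP_{zz'}=\frac{\dim\lambda}{|\lambda|!\;(t)_{|\lambda|}}\prod_{(i,j)\in\lambda}(z+j-i)(z'+j-i).\tag{1.2}
$$
Here $s_\lambda$ is the Schur function, $\dim\lambda$ is the number of standard tableaux, and $(a)_n=a(a+1)\cdots(a+n-1)$. For existence and uniqueness see [KOV], [Ke] and [KOO, Theorem B]. We use (1.2) only for hooks.

**The density measure and the controlling measure** [O]. Let $\omega$ have law $P_{zz'}$. The nonzero numbers among the $\alpha_i$ and $-\beta_i$ form a random point configuration. Its *density measure* $\rho$ assigns to a Borel subset of $[-1,1]\setminus\{0\}$ the expected number of points in it, counted with multiplicity. The *first controlling measure* is
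$$
\sigma=\int_\Omega\nu^{(\omega)}P_{zz'}(d\omega).
$$
These definitions give at once
$$
\sigma(dx)=|x|\,\rho(dx)\quad\text{for }x\neq0,\qquad\qquad\sigma(\{0\})=\int_\Omega\gamma\,dP_{zz'}.\tag{1.3}
$$

**Lemma 1.1.** *For $l=0,1,2,\dots$,*
$$
\int x^l\,\sigma(dx)=\frac1{(l+1)(t+1)_l}\sum_{p+q=l}(-1)^qh_{pq},\qquad
h_{pq}=\frac{(z+1)_p(z'+1)_p(1-z)_q(1-z')_q}{p!\,q!}.
$$

*Proof.* The moment equals $\int\widetilde p_{l+1}\,dP_{zz'}$. By [M, §I.3, Ex. 11],
$$
p_{l+1}=\sum_{p+q=l}(-1)^qs_{(p+1,1^q)}.
$$
The hook $(p+1,1^q)$ has dimension $l!/(p!\,q!)$, and its contents $j-i$ are $-q,\dots,p$. Substitute this in (1.2) and use $(t)_{l+1}=t(t+1)_l$. ∎

Replacing $(z,z')$ by $(-z,-z')$ turns $h_{pq}$ into $h_{qp}$, so it multiplies the $l$th moment by $(-1)^l$. Therefore
$$
(z,z')\mapsto(-z,-z')\quad\text{reflects }\sigma\text{ and }\rho\text{ in the origin.}\tag{1.4}
$$

## §2. A transform of the controlling measure

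**Gauss' function** [DLMF, Ch. 15]. We use the normalization
$$
\mathbf F(a,b;c;w)=\sum_{k\ge0}\frac{(a)_k(b)_k}{k!\,\Gamma(c+k)}\,w^k,
$$
which agrees with ${}_2F_1$ for $c=2$. This function is holomorphic in $w\in\mathbb C\setminus[1,\infty)$ and entire in $a,b,c$. The same holds for its continuations across $(1,\infty)$ from either side. All powers below are principal. We need the following standard facts.

(F1) The transformations of Pfaff and Euler [DLMF, 15.8.1]:
$$
\mathbf F(a,b;c;w)=(1-w)^{-a}\,\mathbf F\Big(a,c-b;c;\frac w{w-1}\Big)=(1-w)^{c-a-b}\,\mathbf F(c-a,c-b;c;w).
$$

(F2) The hypergeometric equation has exponents $0$ and $c-a-b$ at $w=1$, and exponents $a$ and $b$ at infinity [DLMF, §15.10]. Hence $\mathbf F$ is bounded near $w=1$ if $\operatorname{Re}(c-a-b)>0$, and
$$
\mathbf F(a,b;c;-r)=O\big(r^{-\min(\operatorname{Re}a,\,\operatorname{Re}b)}\log r\big),\qquad r\to+\infty.
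$$

(F3) The jump across the cut [DLMF, 15.2.3]: for $r>1$,
$$
\frac{\mathbf F(a,b;c;r+i0)-\mathbf F(a,b;c;r-i0)}{2\pi i}=\frac{(r-1)^{c-a-b}}{\Gamma(a)\Gamma(b)}\,\mathbf F(c-a,c-b;c-a-b+1;1-r).
$$

Convergence of all our series follows from the elementary bounds
$$
|(a)_m|\le C(m+1)^C\,m!,\qquad\frac1{|\Gamma(a+m)|}\le\frac{C(m+1)^C}{m!},\tag{2.1}
$$
where $C$ is uniform for $a$ in a compact set.

The next lemma is the classical reduction formula for Appell's function $F_3$ [DLMF, 16.16.5]. We use it twice.

**Lemma 2.1.** *For all complex $a,b,c$ and for $X,Y$ near $0$,*
$$
\sum_{p,q\ge0}\frac{(a)_p(b)_p(c-a)_q(c-b)_q}{p!\,q!\,\Gamma(c+p+q)}X^pY^q=(1-Y)^{a+b-c}\,\mathbf F(a,b;c;X+Y-XY).
$$
*The series converges absolutely for $|X|,|Y|<1$.*

*Proof.* By (2.1) and $p!\,q!\le(p+q)!$, the coefficients grow at most polynomially. By Euler's transformation, the sum over $q$ is
$$
\mathbf F(c-a,c-b;c+p;Y)=(1-Y)^{a+b-c+p}\,\mathbf F(a+p,b+p;c+p;Y).
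$$
Now $(a)_p(b)_p\,\mathbf F(a+p,b+p;c+p;Y)$ is the $p$th derivative of $\mathbf F(a,b;c;\cdot)$ at $Y$. So the sum over $p$ is $(1-Y)^{a+b-c}$ times the Taylor series of that function at $Y$, with increment $X(1-Y)$. ∎

On the domain $D=\mathbb C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$ define
$$
G(\zeta)=(1+\zeta)^{z+z'}\,\mathbf F(z+1,z'+1;2;\zeta^2).\tag{2.2}
$$

**Theorem 2.2.** *For admissible $z,z'$ and all $\zeta\in D$,*
$$
\int_{-1}^1(1-\zeta x)^{-t-1}\,\sigma(dx)=G(\zeta).
$$

*Proof.* Both sides are holomorphic in $D$, so we may take $\zeta$ small. By the binomial series and Lemma 1.1, the left side is
$$
\sum_{l\ge0}\frac{(t+1)_l}{l!}\,\zeta^l\int x^l\,\sigma(dx)=\sum_{p,q\ge0}\frac{h_{pq}}{(p+q+1)!}\,\zeta^p(-\zeta)^q.
$$
Apply Lemma 2.1 with $a=z+1$, $b=z'+1$, $c=2$, $X=\zeta$, $Y=-\zeta$. ∎

**Remark 2.3.** Euler's transformation gives
$$
G(\zeta)=(1-\zeta)^{-z-z'}\,\mathbf F(1-z,1-z';2;\zeta^2).
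$$
For positive integers $z,z'$, it is shown in [HT] that $zz'$ times this expression equals $\mathbb E\operatorname{Tr}(We^{\zeta W})$. Here $W=B^*B$, and $B$ is a $z\times z'$ standard complex Gaussian matrix. We do not use this fact.

## §3. The density function

By (1.4) it is enough to describe $\sigma$ on $(0,1]$. In this section $0<x<1$ and $y=1-x$. We shall compute
$$
U(x)=\int(r-x)_+\,\sigma(dr),
$$
whose second derivative is $\sigma$. Let $C_x$ be the circle $s=1+ye^{i\theta}$, $-\pi<\theta<\pi$, which starts and ends at $x$.

**Lemma 3.1.** *For admissible $z,z'$,*
$$
U(x)=\frac1{2\pi i\,(t+1)}\int_{C_x}\Big(1-\frac xs\Big)^{t+1}G(1/s)\,ds.\tag{3.1}
$$

*Proof.* By Theorem 2.2, the integrand equals $\int f_r(s)\,\sigma(dr)$, where
$$
f_r(s)=\Big(\frac{s-x}{s-r}\Big)^{t+1}.
$$
The function $f_r$ is holomorphic off the segment joining $x$ and $r$.

If $r\le x$, then $|f_r|\le1$ on the disc bounded by $C_x$, and $f_r$ is holomorphic inside it. Its integral over $C_x$ is zero.

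If $x<r\le1$, then on $C_x$ we have $|s-r|\ge r-x$. Hence $|s-x|\le2|s-r|$ and $|f_r|\le2^{t+1}$. Outside the circle $f_r$ is holomorphic, and
$$
f_r(s)=1+\frac{(t+1)(r-x)}s+O(s^{-2}).
$$
So its integral over $C_x$ is $2\pi i\,(t+1)(r-x)$.

Since $f_r$ is uniformly bounded on $C_x$, Fubini's theorem gives (3.1). ∎

Put
$$
K=\frac{\Gamma(t+1)}{\Gamma(z+1)\Gamma(z'+1)},\qquad b_N=\sum_{m+n=N}\frac{(-z)_m(1-z)_m\,(-z')_n(1-z')_n}{m!\,n!}.
$$

**Lemma 3.2.** *Let $G$ be given by (2.2) with arbitrary complex $z,z'$. For $0<s<1$,*
$$
\frac{G(s^{-1}+i0)-G(s^{-1}-i0)}{2\pi i}=\frac{s^2}{\Gamma(z+1)\Gamma(z'+1)}\sum_{N\ge0}b_N\,\frac{(1-s)^{\kappa+N-1}}{\Gamma(\kappa+N)}.
$$

*Proof.* By (F3) and Pfaff's transformation, $\Gamma(z+1)\Gamma(z'+1)$ times the left side is
$$
(s^{-1}-1)^{\kappa-1}\,\mathbf F(1-z,1-z';\kappa;1-s^{-2})=s^2(1-s)^{\kappa-1}\cdot s^{z'-z}\,\mathbf F(-z,1-z;\kappa;1-s^2).
$$
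Apply Lemma 2.1 with $a=-z$, $b=1-z$, $c=\kappa$ and $X=Y=1-s$. It gives
$$
s^{z'-z}\,\mathbf F(-z,1-z;\kappa;1-s^2)=\sum_{N\ge0}\frac{b_N\,(1-s)^N}{\Gamma(\kappa+N)}
$$
for $s$ near $1$, and hence on all of $(0,1)$ by analyticity. ∎

**Theorem 3.3.** *For admissible $z,z'$, the measure $\rho$ has no atoms at $\pm1$, and on $(-1,0)\cup(0,1)$ it has a real analytic density $\rho(x)$. For $0<x<1$ and $y=1-x$,*
$$
\rho(x)=\frac Kx\sum_{N\ge0}b_N\,y^{\tau+N-1}\,\mathbf F(t-1,\kappa+N;\tau+N;y).\tag{3.2}
$$
*For $-1<x<0$, replace $x,z,z'$ by $|x|,-z,-z'$.*

*Proof.* We claim that the right side of (3.1) equals
$$
K\sum_{N,k\ge0}b_N\,\frac{(t-1)_k(\kappa+N)_k}{k!}\,\frac{y^{\tau+N+k+1}}{\Gamma(\tau+N+k+2)}.\tag{3.3}
$$
To prove this, fix $x$ and $t>0$, and let $z,z'$ range over $\mathbb C^2$ independently of $t$, with $\kappa=1-z-z'$ and $\tau=t+\kappa$.

The integral in (3.1) is then entire in $(z,z')$. The series (3.3) is entire as well. Indeed, up to fixed powers of $N+k+2$ and locally uniformly in $(z,z')$, the quantities $|b_N|$ and $|(\kappa+N)_k|$ are at most $N!$ and $(N+k)!/N!$. By (2.1), the coefficients in (3.3) therefore grow at most polynomially.

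So it suffices to prove the claim for $\operatorname{Re}(z+z')<0$. In that case $G(1/s)$ is bounded near $s=1$, by (F2), and we can shrink $C_x$ onto the two sides of $[x,1]$. The lower side runs from $x$ to $1$ and carries the value $G(s^{-1}+i0)$. By Lemma 3.2, the right side of (3.1) becomes
$$
\frac K{\Gamma(t+2)}\int_x^1(s-x)^{t+1}\,s^{1-t}\sum_{N\ge0}b_N\,\frac{(1-s)^{\kappa+N-1}}{\Gamma(\kappa+N)}\,ds.
$$
Expand $s^{1-t}=\sum_k(t-1)_k(1-s)^k/k!$. Both power series in $1-s$ converge uniformly on $[x,1]$, so we may integrate term by term. The beta integral
$$
\int_x^1(s-x)^{t+1}(1-s)^{\kappa+N+k-1}\,ds=\frac{\Gamma(t+2)\,\Gamma(\kappa+N+k)}{\Gamma(\tau+N+k+2)}\,y^{\tau+N+k+1}
$$
then yields (3.3), as claimed.

Return to admissible parameters. By Lemma 3.1, $U(x)$ equals (3.3), which is $y^{\tau+1}$ times a power series converging for $|y|<1$. Since $\sigma(\{1\})\,y\le U(x)$ and $\tau>0$, there is no atom at $1$. On $(0,1)$ the measure $\sigma$ has the real analytic density $U''$. Differentiating (3.3) twice, summing over $k$ and dividing by $x$, we get (3.2). The negative half follows from (1.4). ∎

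It remains to put (3.2) in the two forms used in [O].

The first uses the Lauricella function, defined for $|y_i|<1$ by
$$
F_B(\mathbf a,\mathbf b;c\mid y_1,y_2,y_3)=\sum_{m_1,m_2,m_3\ge0}\frac1{(c)_{m_1+m_2+m_3}}\prod_{i=1}^3\frac{(a_i)_{m_i}(b_i)_{m_i}}{m_i!}\,y_i^{m_i}.
$$

The second uses the distributions $\phi_a(u)=u_+^a/\Gamma(a+1)$, defined for all $a\in\mathbb C$ by analytic continuation. The product
$$
A(u,v)=\phi_{-z}(u)\,\phi_{-z'}(v)\,\phi_{t-2}(1-u-v)
$$
is supported by the triangle $u,v\ge0$, $u+v\le1$. Its moments are given by Dirichlet's integral:
$$
\big\langle A,\;u^mv^n(1-u-v)^k\big\rangle=\frac{(1-z)_m(1-z')_n(t-1)_k}{\Gamma(\tau+m+n+k)}.\tag{3.4}
$$

**Theorem 3.4** (cf. [O, Theorems 5.10 and 5.12]). *Let $z,z'$ be admissible, $0<x<1$ and $y=1-x$. Put*
$$
\mathbf a=(-z,\,-z',\,t-1),\qquad\mathbf b=(1-z,\,1-z',\,t),
$$
$$
\Psi(u,v)=(1-yu)^z\,(1-yv)^{z'}\,\big(1-y(u+v)\big)^{-t}.
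$$
*Then*
$$
\rho(x)=K\,x^{-t}\,\frac{y^{\tau-1}}{\Gamma(\tau)}\,F_B\Big(\mathbf a,\mathbf b;\tau\;\Big|\;y,\,y,\,-\frac yx\Big)=K\,y^{\tau-1}\,\langle A,\Psi\rangle.\tag{3.5}
$$
*For $x\le\frac12$, the function $F_B$ is understood by analytic continuation in $x$. For $-1<x<0$, replace $x,z,z'$ by $|x|,-z,-z'$.*

*Proof.* Both $\rho(x)$ and $\langle A,\Psi\rangle$ are real analytic on $(0,1)$, so we may assume $x>\frac12$, that is, $y/x<1$. By Pfaff's transformation,
$$
\mathbf F(t-1,\kappa+N;\tau+N;y)=x^{1-t}\,\mathbf F(t-1,t;\tau+N;-y/x).
$$
Inserting this in (3.2) gives the absolutely convergent Lauricella series in (3.5).

Next, $1-y(u+v)=x+y(1-u-v)$. Hence
$$
\Psi=x^{-t}\sum_{m,n,k\ge0}\frac{(-z)_m(-z')_n(t)_k}{m!\,n!\,k!}\,(yu)^m(yv)^n\Big(-\frac yx\,(1-u-v)\Big)^k,
$$
and this series converges with all its derivatives near the triangle. Pairing it with $A$ by (3.4) gives the same Lauricella series. ∎

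**Remark 3.5.** The last expression in (3.5) is exactly [O, (5.7)]. The Lauricella formula [O, (5.8)], as printed, lacks the factor $x^{-t}$ and has $y$ as its third argument. Its derivation takes the third variable to be $u+v$ in the binomial expansion, but $1-u-v$ in Dirichlet's integral.

The correction is necessary. For $z=z'=\frac12$, both (3.5) and [O, (5.7)] give
$$
\rho(x)=\frac{K\,y^{\tau-1}}{\Gamma(\tau)}\big(1-y+O(y^2)\big),
$$
while the printed formula has $-\frac{11}4y$ in place of $-y$.

## §4. An application

**Theorem 4.1** ([O, Theorem 6.1]). *For all admissible $z,z'$, we have $P_{zz'}(\Omega_0)=1$.*

*Proof.* Let $\eta\to+\infty$. The function $(1-i\eta x)^{-t-1}$ has modulus at most $1$, equals $1$ at $x=0$, and tends to $0$ for every $x\ne0$. By (1.3), dominated convergence and Theorem 2.2,
$$
\int_\Omega\gamma\,dP_{zz'}=\sigma(\{0\})=\lim_{\eta\to+\infty}(1+i\eta)^{z+z'}\,\mathbf F(z+1,z'+1;2;-\eta^2).
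$$
By (F2), the expression under the limit is
$$
O\big(\eta^{\,z+z'-2-2\min(\operatorname{Re}z,\,\operatorname{Re}z')}\log\eta\big)=O\big(\eta^{\,|\operatorname{Re}(z-z')|-2}\log\eta\big).
$$
This tends to $0$ by (1.1). Since $\gamma\ge0$, it follows that $\gamma=0$ almost surely. ∎

Theorems 3.3 and 4.1 together show that $\sigma(dx)=|x|\rho(x)\,dx$ on the whole of $[-1,1]$.

## §5. Appendix: The pseudoconvolution formula

The convolution formula [O, Theorem 5.8] is a restatement of Lemma 1.1. Nothing above depends on it, and we verify it for completeness. The device used here is the one credited to Borodin in [O, Remark 5.3].

Let $\phi_{a,b}(u)=\phi_a(u)\phi_b(1-u)$, and let $\phi^{(-)}_{a,b}(u)=\phi_{a,b}(-u)$. For compactly supported distributions $S$ and $T$, the *pseudoconvolution* $S\odot T$ is the image of $S\otimes T$ under multiplication. Its moments are the products of the moments of $S$ and $T$.

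**Proposition 5.1.** *For admissible $z,z'$,*
$$
\sigma=\Gamma(t+1)\,\big(\phi_{z,-z}*\phi^{(-)}_{-z',z'}\big)\odot\phi_{1,t-2}.
$$
*By (1.3), dividing by $|x|$ gives $\rho$.*

*Proof.* The convolution in parentheses is the image of $\phi_{z,-z}(u)\,\phi_{z',-z'}(v)$ under the map
$$
(u,v)\mapsto u+v-1=uv-(1-u)(1-v).
$$
The beta integral reads
$$
\big\langle\phi_{a,b},\,u^p(1-u)^q\big\rangle=\frac{(a+1)_p(b+1)_q}{\Gamma(a+b+p+q+2)}.
$$
Together with the binomial theorem, it shows that the $l$th moments of the convolution and of $\phi_{1,t-2}$ are, respectively,
$$
\frac{l!}{((l+1)!)^2}\sum_{p+q=l}(-1)^qh_{pq}\qquad\text{and}\qquad\frac{(l+1)!}{\Gamma(t+l+1)}.
$$
Their product, multiplied by $\Gamma(t+1)$, is the moment in Lemma 1.1. A compactly supported distribution is determined by its moments. ∎
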